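\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seff}{\sigma_{\mathrm{eff}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Winding number of a polymer via planarity]{A short proof of the central limit theorem for the winding number of a directed polymer on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

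\begin{abstract}
Gu and Komorowski showed that the winding number of the continuum directed polymer on a cylinder has Gaussian fluctuations under the annealed measure. We give a short proof, based on planarity instead of mixing. When time is cut into blocks, the winding number is a sum of independent variables, up to an error of at most one turn per block.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $\xi$ be a space-time white noise on $\R_+\times\bT$, with $\bT=\R/\Z$, regarded as a $1$-periodic noise on $\R_+\times\R$. Fix $\beta>0$. The directed polymer of length $T$ is a Brownian path $w$ with $w_0=0$, reweighted by the formal factor
\[
\exp\Big(\beta\int_0^T\xi(t,w_t)\,dt\Big).
\]
The rigorous definition is recalled in Section~\ref{s.she}. We write $\hat\Pb_T,\hat\E_T$ for the resulting quenched probability and expectation, and $\PP,\EE$ for those of the noise. The number of turns that the path makes around the cylinder differs from $w_T$ by less than one, so we state the result for $w_T$.

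\begin{theorem}\label{t.main}
The Green--Kubo series \eqref{e.GK} converges absolutely, its sum $\seff^2$ belongs to $[1,\infty)$, and for every $\theta\in\R$,
\begin{equation}\label{e.main}
\lim_{T\to\infty}\EE\hat\E_T\exp\Big(i\theta\frac{w_T}{\sqrt T}\Big)=\exp\Big(-\frac12\seff^2\theta^2\Big).
\end{equation}
Moreover, for all $T>0$,
\begin{equation}\label{e.bound}
\Big|\big(\EE\hat\E_Tw_T^2\big)^{1/2}-\seff\sqrt T\Big|\le10.
\end{equation}
\end{theorem}

The first sentence is the main theorem of Gu and Komorowski \cite{GK}, with the same constant $\seff^2$. The bound \eqref{e.bound}, which is uniform in $\beta$, comes out of the proof at no extra cost.

\subsection{Context and motivation}

Brunet \cite{brunet} computed the fluctuations of the winding number by the replica method. The proof in \cite{GK} starts from the exponential relaxation of the endpoint density on the torus, established in \cite{GK21} following Sinai \cite{sinai}. It then replaces both ends of the polymer by stationary ones, shows that the increments of the winding number are $\rho$-mixing, and applies a limit theorem for mixing sequences. A further comparison between the two boundary conditions is needed to show that the variance is positive. Later, \cite{GKeff} took the central limit theorem as given and expressed $\seff^2$ through Brownian bridges. The survey \cite{GKsurvey} describes approaches by homogenization and by Malliavin calculus, in which the relaxation of the endpoint density is again the basic tool.

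Here the convergence to a nondegenerate Gaussian law is proved with no mixing estimate and no invariant measure. The only limit theorem used is the one for i.i.d.\ variables. The invariant measure appears at the end, because the series \eqref{e.GK} is defined in terms of it.

The ingredients have a history. The ordering of polymer measures by their endpoints goes back to Karlin and McGregor \cite{KM}; see \cite{OW,AJRS} for the stochastic heat equation on the line and \cite{BL} for a discrete-time model. That order and periodicity give additivity up to a bounded error is the principle behind Poincar\'e's rotation number. Central limit theorems for such almost additive functions along random walks on groups were proved, with martingales, by Bj\"orklund and Hartnick \cite{BH}. The use of the quadratic Wasserstein distance for sums of independent variables is due to Mallows \cite{mallows} and Tanaka \cite{tanaka}, see also \cite{JS}. Approximation by independent blocks was used for first-passage percolation on thin cylinders by Chatterjee and Dey \cite{CD}. From \cite{GK} we borrow the idea of sampling the path on the cylinder first and its turns afterwards, and the use of shear invariance to bound the variance from below. Our contribution is to observe that planarity can replace mixing in this problem.

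\subsection{Sketch of proof}

Consider a piece of polymer whose two ends are prescribed on the cylinder. Its winding number is stochastically monotone in the position of each end. Moving an end once around the cylinder shifts the winding number by exactly one. Hence, wherever the ends are, the winding number is within one of that of the \emph{loop} pinned at $0$ at both ends.

Loops over disjoint time intervals see independent noises. So if $X_t$ is the winding number of the loop of duration $t$, then in annealed law
\[
X_{s+t}=X_s+X_t'+\text{an error bounded by }2,
\]
with $X_s$ and $X_t'$ independent. When a time interval is halved repeatedly, the errors made in the two halves are independent and centered. Cutting into $n$ blocks therefore costs only $O(\sqrt n)$ in $L^2$. For long blocks this is small compared with $\sqrt T$, and the classical central limit theorem applies.

\subsection*{Organization of the paper}
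Section~\ref{s.prep} compares the polymer with independent loops, and Section~\ref{s.clt} deduces the central limit theorem. Section~\ref{s.nondeg} shows that the variance is at least one, and Section~\ref{s.GK} identifies it with the Green--Kubo series. Section~\ref{s.dis} contains two remarks. Two familiar properties of the propagator are verified for periodic noise in Appendix~\ref{s.app}.

\subsection*{Notations}
We identify $\bT$ with $[0,1)$ and put $q_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. The symbol $E$ is the expectation over all sources of randomness, and $\|X\|=(EX^2)^{1/2}$. In particular, $w_T$ has its annealed law under $E$. Two random variables are \emph{within $c$} of each other if their laws admit a coupling in which they differ by at most $c$ almost surely.

\section{Preparations}\label{s.prep}

\subsection{Stochastic heat equation}\label{s.she}

For $t>s$ and $x,y\in\R$, let $Z_{t,s}(x,y)$ be the It\^o--Walsh solution of
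\[
\partial_tZ_{t,s}(x,y)=\tfrac12\Delta_xZ_{t,s}(x,y)+\beta\xi(t,x)Z_{t,s}(x,y),\qquad Z_{s,s}(\cdot,y)=\delta_y.
\]
By definition, the density of $w_T$ under $\hat\Pb_T$ is proportional to $Z_{T,0}(\cdot,0)$. The propagator on the torus is
\[
G_{t,s}(x,y)=\sum_{j\in\Z}Z_{t,s}(x+j,y).
\]
We use the following standard facts, all of which concern a fixed time interval.
\begin{itemize}
\item[(P1)] We have $Z_{t,s}\ge0$, $\EE Z_{t,s}(x,y)=q_{t-s}(x-y)$, and
\begin{gather*}
Z_{t,s}(x+1,y+1)=Z_{t,s}(x,y),\\
Z_{t,s}(x,y)=\int_\R Z_{t,r}(x,z)Z_{r,s}(z,y)\,dz,\qquad s<r<t.
\end{gather*}
\item[(P2)] The field $Z_{t,s}$ is a function of the noise in $[s,t]$ and has the law of $Z_{t-s,0}$. This law is invariant under $(x,y)\mapsto(-x,-y)$ and under $(x,y)\mapsto(y,x)$.
\item[(P3)] The field $G_{t,s}$ has a continuous, strictly positive version on $\bT^2$, and $\EE(\min G_{1,0})^{-1}<\infty$.
\end{itemize}
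The first two belong to the basic solution theory, see \cite{BC}. The third is the torus version of the positivity and negative moment theorems of \cite{mueller,MN}, see \cite[Lemma 4.1 and Appendix B]{GK21}.

We work with a jointly measurable version of $Z$. Relations among its values are understood almost surely for fixed arguments. Every argument below is either fixed or sampled from a density, so by Fubini's theorem the exceptional sets play no role.

The next lemma is proved in Appendix~\ref{s.app}.

\begin{lemma}\label{l.Z}
\textup{(i)} If $x\le x'$ and $y\le y'$, then
\begin{equation}\label{e.TP}
Z_{t,s}(x,y')Z_{t,s}(x',y)\le Z_{t,s}(x,y)Z_{t,s}(x',y').
\end{equation}
\textup{(ii)} For $\theta\in\R$, the variable $M_t(\theta)=\int_\R e^{\theta x}Z_{t,0}(x,0)\,dx$ has the same law as $e^{\theta^2t/2}M_t(0)$.
\end{lemma}

\subsection{Dependence of the winding number on the endpoints}

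The quenched law of the winding number of a polymer running from $(s,y)$ to $(t,x)$ on the cylinder is
\[
p^{x,y}_{t,s}(j)=\frac{Z_{t,s}(x+j,y)}{G_{t,s}(x,y)},\qquad j\in\Z.
\]
Let $Q^{x,y}_{t,s}:(0,1)\to\Z$ be its quantile function. The following lemma is the key to the proof.

\begin{lemma}\label{l.key}
For all $x,y\in[0,1]$, we have $|Q^{x,y}_{t,s}-Q^{0,0}_{t,s}|\le1$ on $(0,1)$.
\end{lemma}

\begin{proof}
We drop the subscripts. Suppose that two laws $p,p'$ on $\Z$, with distribution functions $F,F'$, satisfy
\begin{equation}\label{e.lr}
p(j)p'(i)\le p(i)p'(j)\qquad\text{for all }i<j.
\end{equation}
Summing over $i\le m<j$ gives $(1-F(m))F'(m)\le F(m)(1-F'(m))$, that is, $F'\le F$. So the quantile function of $p$ lies below that of $p'$.

By \eqref{e.TP}, condition \eqref{e.lr} holds for $(p,p')=(p^{x,y},p^{x,y'})$ when $y\le y'$. Since $Z(x+j,y)=Z(x,y-j)$, it also holds for $(p,p')=(p^{x',y},p^{x,y})$ when $x\le x'$. Thus $Q^{x,y}$ is nondecreasing in $y$ and nonincreasing in $x$. Finally, $p^{1,0}(j)=p^{0,0}(j+1)$ and $p^{0,1}(j)=p^{0,0}(j-1)$. Therefore
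\[
Q^{0,0}-1=Q^{1,0}\le Q^{x,y}\le Q^{0,1}=Q^{0,0}+1.\qedhere
\]
\end{proof}

\subsection{A coupling with independent loops}\label{s.coupling}

Let each of $\nu,\nu'$ be either $\delta_0$ or a probability measure with a density on $[0,1)$. They may be random, provided that they are independent of $\xi$. With these boundary conditions, the annealed law of the winding number is
\[
\lambda_T^{\nu,\nu'}(j)=E\,\frac{\iint Z_{T,0}(x+j,y)\,\nu(dx)\nu'(dy)}{\iint G_{T,0}(x,y)\,\nu(dx)\nu'(dy)},\qquad j\in\Z.
\]
For the loop, $\nu=\nu'=\delta_0$, we simply write $\lambda_T$, and $X_T$ denotes a variable with this law. We set $\lambda_0=\delta_0$.

\begin{proposition}\label{p.coupling}
Let $0=t_0<\dots<t_n=T$. A variable with law $\lambda_T^{\nu,\nu'}$ is within $n$ of a sum of independent variables with laws $\lambda_{t_k-t_{k-1}}$, $k=1,\dots,n$.
\end{proposition}

\begin{proof}
Given $(\xi,\nu,\nu')$, sample $(x_0,\dots,x_n)\in[0,1)^{n+1}$ from the probability measure proportional to
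\begin{equation}\label{e.chain}
\nu(dx_n)\prod_{k=1}^nG_{t_k,t_{k-1}}(x_k,x_{k-1})\,dx_1\cdots dx_{n-1}\,\nu'(dx_0).
\end{equation}
Take i.i.d.\ uniform variables $U_k$ on $(0,1)$, independent of everything else, and put
\[
\eta_k=Q^{x_k,x_{k-1}}_{t_k,t_{k-1}}(U_k),\qquad \zeta_k=Q^{0,0}_{t_k,t_{k-1}}(U_k).
\]
Lemma~\ref{l.key} gives $|\eta_k-\zeta_k|\le1$. The variable $\zeta_k$ depends only on $U_k$ and the noise in $[t_{k-1},t_k]$. Hence the $\zeta_k$ are independent, with laws $\lambda_{t_k-t_{k-1}}$.

It remains to find the law of $\sum_k\eta_k$. The quenched joint law of the $x_k$ and the $\eta_k$ is obtained from \eqref{e.chain} by replacing the $k$-th factor with
\[
Z_{t_k,t_{k-1}}(x_k+\eta_k,x_{k-1})=Z_{t_k,t_{k-1}}(y_k,y_{k-1}),\qquad y_k:=x_k+\eta_1+\dots+\eta_k.
\]
Integrating $y_1,\dots,y_{n-1}$ over $\R$ by (P1) leaves $Z_{T,0}(x_n+\sum_k\eta_k,x_0)$. So the annealed law of $\sum_k\eta_k$ is $\lambda_T^{\nu,\nu'}$.
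\end{proof}

We record two special cases. Taking $n=2$ and $\nu=\nu'=\delta_0$, we get
\begin{equation}\label{e.add}
X_{s+t}\text{ is within $2$ of }X_s+X_t',
\end{equation}
where $X_t'$ is a copy of $X_t$ independent of $X_s$. If $\nu$ is the Lebesgue measure and $\nu'=\delta_0$, then $\lambda_T^{\nu,\nu'}$ is the annealed law of $\lfloor w_T\rfloor$. Taking $n=1$, we get
\begin{equation}\label{e.wX}
w_T\text{ is within $2$ of }X_T.
\end{equation}

\begin{lemma}\label{l.mom}
For each $t\geq 0$, the variable $X_t$ is symmetric, and $Ee^{\theta X_t}<\infty$ for all $\theta\in\R$.
\end{lemma}

\begin{proof}
Symmetry follows from (P2). Since $p^{0,0}_{1,0}(j)\le1$, the Cauchy--Schwarz inequality gives
\[
\lambda_1(j)\le\EE\sqrt{p^{0,0}_{1,0}(j)}\le\sqrt{q_1(j)\,\EE\, G_{1,0}(0,0)^{-1}}.
\]
By (P3), this settles the case $t=1$. Integer times follow from Proposition~\ref{p.coupling} with $t_k=k$. For any other $t$, take an integer $N>t$. Then \eqref{e.add} gives $Ee^{\theta X_t}\,Ee^{\theta X_{N-t}}\le e^{2|\theta|}Ee^{\theta X_N}<\infty$.
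\end{proof}

\section{Proof of the central limit theorem}\label{s.clt}

This section uses only \eqref{e.add} and the fact that each $X_t$ is centered and square integrable.

\begin{proposition}\label{p.clt}
There is $\sigma\in[0,\infty)$ such that $X_T/\sqrt T\Rightarrow N(0,\sigma^2)$ as $T\to\infty$, and $\big|\|X_t\|-\sigma\sqrt t\big|\le8$ for all $t>0$.
\end{proposition}

\begin{proof}
Let $d(\mu,\mu')$ be the quadratic Wasserstein distance, that is, the infimum of $\|X-X'\|$ over all couplings of $\mu$ and $\mu'$. For centered laws, taking two couplings independently shows that
\begin{equation}\label{e.tensor}
d(\mu_1*\mu_2,\mu_1'*\mu_2')^2\le d(\mu_1,\mu_1')^2+d(\mu_2,\mu_2')^2.
\end{equation}

\emph{Step 1. The cost of $n$ blocks.} Define
\[
c_n=\sup_{s_1,\dots,s_n\ge0}d\big(\lambda_{s_1+\dots+s_n},\,\lambda_{s_1}*\dots*\lambda_{s_n}\big).
\]
Given $2n$ blocks, use \eqref{e.add} to separate the first $n$ from the last $n$, and then apply \eqref{e.tensor}. This gives
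\[
c_{2n}\le2+\sqrt2\,c_n.
\]
Since $c_1=0$, induction yields $c_{2^k}\le5(2^{k/2}-1)$. Blocks of length zero are allowed, so $c_n$ is nondecreasing. Hence $c_n\le5\sqrt{2n}\le8\sqrt n$ for all $n$.

\emph{Step 2. Blocks of a fixed length.} Fix $t>0$ and write $T=nt+r$ with $0\le r<t$. By \eqref{e.add}, we have $\|X_r\|\le\|X_r+X'_{t-r}\|\le\|X_t\|+2$. Step 1 therefore gives
\[
d(\lambda_T,\lambda_t^{*n})\le8\sqrt{n+1}+\|X_t\|+2.
\]
Divide by $\sqrt T$ and let $T\to\infty$, so that $n/T\to1/t$. Put $\sigma_t=\|X_t\|/\sqrt t$. Comparing $L^2$ norms, we obtain
\begin{equation}\label{e.cauchy}
\limsup_{T\to\infty}|\sigma_T-\sigma_t|\le\frac8{\sqrt t}.
\end{equation}
Comparing characteristic functions, and applying the classical central limit theorem to $\lambda_t^{*n}$, we obtain
\begin{equation}\label{e.cf}
\limsup_{T\to\infty}\Big|Ee^{i\theta X_T/\sqrt T}-e^{-\sigma_t^2\theta^2/2}\Big|\le\frac{8|\theta|}{\sqrt t}.
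\end{equation}
Since $t$ is arbitrary, \eqref{e.cauchy} shows that $\sigma_T$ has a finite limit $\sigma$, and that $|\sigma_t-\sigma|\le8/\sqrt t$. Now let $t\to\infty$ in \eqref{e.cf}.
\end{proof}

By \eqref{e.wX}, this proves \eqref{e.main} and \eqref{e.bound} with $\sigma$ in place of $\seff$.

\section{Nondegeneracy of the diffusion constant}\label{s.nondeg}

\begin{proposition}\label{p.nondeg}
We have $\sigma\ge1$.
\end{proposition}

\begin{proof}
Let $N\geq1$ be an integer. Since $\EE M_N(0)=1$ and $M_N(0)\ge\prod_{k=1}^N\min G_{k,k-1}$, property (P3) shows that $\log M_N(0)$ is integrable. By Jensen's inequality and Lemma~\ref{l.Z}(ii),
\[
Ee^{\theta w_N}=\EE\frac{M_N(\theta)}{M_N(0)}\ge\exp\big(\EE\log M_N(\theta)-\EE\log M_N(0)\big)=e^{\theta^2N/2}.
\]
By \eqref{e.wX} and Lemma~\ref{l.mom}, $w_N$ has all exponential moments. Averaging over $\pm\theta$ and expanding at $\theta=0$ gives $Ew_N^2\ge N$. It remains to recall that $Ew_N^2/N\to\sigma^2$.
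\end{proof}

\section{The Green--Kubo formula}\label{s.GK}

The central limit theorem with a positive variance is now proved. To complete Theorem~\ref{t.main}, we check that $\sigma^2$ is the constant defined in \cite{GK}.

\subsection{Definition of the series}

Let $\pi_\infty$ be the invariant law of the endpoint density on the torus. It is the law of $e^{\beta B}/\int_\bT e^{\beta B}$ for a Brownian bridge $B$, see \cite{FQ,GK21}. We use only its invariance: if $\varrho\sim\pi_\infty$ is independent of $\xi$, then $\int_\bT G_{1,0}(\cdot,y)\varrho(y)\,dy$, normalized to have integral one, again has law $\pi_\infty$.

Let $\varrho,\tilde\varrho\sim\pi_\infty$ be independent of each other and of $\xi$. Construct $\eta_1,\dots,\eta_N$ as in the proof of Proposition~\ref{p.coupling}, with $t_k=k$, $\nu'=\varrho\,dx$ and $\nu=\tilde\varrho\,dx$. Integrating out $(x_0,\eta_1)$ gives the same construction on $[1,N]$, with $\varrho$ replaced by its normalized image under $G_{1,0}$. This image has law $\pi_\infty$ and is independent of $\tilde\varrho$ and of the later noise. By (P2), the same holds at the other end. The annealed laws of $(\eta_1,\dots,\eta_N)$, $N\geq1$, are therefore the marginals of a stationary sequence $\{\eta_k\}_{k\in\Z}$. This is the sequence of \cite[Section 3.3]{GK}, and the constant of that paper is
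\begin{equation}\label{e.GK}
\seff^2=\sum_{j\in\Z}E[\eta_0\eta_j].
\end{equation}

\subsection{Identification of the variance}

The sum $\eta_1+\dots+\eta_N$ has law $\lambda_N^{\nu,\nu'}$. By Proposition~\ref{p.coupling} with a single block, it is within $1$ of $X_N$. Hence $E\eta_1^2<\infty$ and $|NE\eta_1|\le1$ for every $N$, so that $E\eta_1=0$. Furthermore,
\begin{equation}\label{e.cesaro}
\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)E[\eta_0\eta_j]=\frac1NE(\eta_1+\dots+\eta_N)^2\longrightarrow\sigma^2.
\end{equation}
So $\seff^2=\sigma^2$ as soon as \eqref{e.GK} converges absolutely. This follows from the next lemma, a direct application of Doeblin's argument in the spirit of \cite{sinai}.

\begin{lemma}\label{l.cov}
There are $C<\infty$ and $\kappa\in[0,1)$ such that $|E[\eta_1\eta_N]|\le C\kappa^{\lfloor N/2\rfloor-1}$ for all $N\ge2$.
\end{lemma}

\begin{proof}
Define
\[
\eps_k=\frac{\min G_{k,k-1}}{\max G_{k,k-1}},\qquad b_k=1+\int_0^1|Q^{0,0}_{k,k-1}(u)|\,du.
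\]
The pairs $(\eps_k,b_k)$ are i.i.d., with $\kappa:=1-\EE\eps_1<1$ by (P3) and $b:=\EE b_1<\infty$ by Lemma~\ref{l.mom}.

Given $(\xi,\varrho,\tilde\varrho)$, the sequence $x_0,\dots,x_N$ sampled from \eqref{e.chain} is a Markov chain. Put $h_N=\tilde\varrho$ and $h_{k-1}(z)=\int_\bT h_k(x)G_{k,k-1}(x,z)\,dx$. The transition density from $x_{k-1}=z$ to $x_k=x$ is
\[
\frac{h_k(x)G_{k,k-1}(x,z)}{h_{k-1}(z)}\ge\eps_k\frac{h_k(x)}{\int_\bT h_k}.
\]
The lower bound does not depend on $z$. So this transition multiplies the essential oscillation $\osc$ of a function by at most $1-\eps_k$. The same is true for the reversed chain.

Let $m=\lfloor N/2\rfloor$, and let $A(z)$ and $B(z)$ be the quenched means of $\eta_1$ and $\eta_N$ given $x_m=z$. Then $A$ depends only on $\varrho$ and the noise in $[0,m]$, and $B$ only on $\tilde\varrho$ and the noise in $[m,N]$. By Lemma~\ref{l.key}, the quenched mean of $\eta_k$ given $(x_{k-1},x_k)$ is at most $b_k$ in absolute value. Hence $|A|\le b_1$, $|B|\le b_N$, and
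\[
\osc A\le2b_1\prod_{k=2}^m(1-\eps_k),\qquad\osc B\le2b_N\prod_{k=m+1}^{N-1}(1-\eps_k).
\]
The averages $\bar A=\int_\bT A$ and $\bar B=\int_\bT B$ are independent. The Markov property gives $E[\eta_1\eta_N]=E[A(x_m)B(x_m)]$, so
\[
\big|E[\eta_1\eta_N]-E\bar A\,E\bar B\big|\le E[b_N\osc A+b_1\osc B]\le4b^2\kappa^{m-1}.
\]
Finally, $EA(x_m)=E\eta_1=0$ implies $|E\bar A|\le E\osc A\le2b\kappa^{m-1}$, while $|E\bar B|\le b$. The lemma follows with $C=6b^2$.
\end{proof}

Propositions~\ref{p.clt} and~\ref{p.nondeg}, together with \eqref{e.wX}, \eqref{e.cesaro} and Lemma~\ref{l.cov}, prove Theorem~\ref{t.main}.

\section{Further discussion}\label{s.dis}

\subsubsection*{Dependence on the period}
The polymer with period $L$ and inverse temperature $\beta$ is a diffusive rescaling of the one with period $1$ and inverse temperature $\beta\sqrt L$. As the constant in \eqref{e.bound} does not depend on $\beta$, we get for all $L,T>0$
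\[
\Big|\big(\EE\hat\E_Tw_T^2\big)^{1/2}-\seff(L)\sqrt T\Big|\le10L.
\]
Thus the mean square displacement is given by the diffusive approximation whenever $\seff(L)\sqrt T\gg L$. This is the range suggested by the heuristics in \cite[Section 1.2]{GK}. A comparable estimate for the height function was obtained in \cite{DGK}.

\subsubsection*{The role of the dimension}
Lemma~\ref{l.key} relies on the order of the real line. The mixing method of \cite{GK} also covers spatially smooth noise in higher dimensions, a setting outside Theorem~\ref{t.main} to which Lemma~\ref{l.key} does not extend.

\appendix

\section{Proof of Lemma~\ref{l.Z}}\label{s.app}

We may take $s=0$. Let $\xi^n$ be the projection of $\xi$ on the spatial Fourier modes $|k|\le n$. It is white in time, with the smooth spatial covariance $R_n(x)=\sum_{|k|\le n}e^{2\pi ikx}$. Let $\mathcal G_n$ be the $\sigma$-algebra it generates. Conditioning the mild equation on $\mathcal G_n$ removes the stochastic integrals against the other modes. So $Z^n=\EE[Z\,|\,\mathcal G_n]$ is the propagator for the noise $\xi^n$, and $Z^n_{t,0}(x,y)\to Z_{t,0}(x,y)$ in $L^1$ by martingale convergence. The Feynman--Kac formula for smooth noise, see \cite{BC}, reads
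\begin{equation}\label{e.FK}
Z^n_{t,0}(x,y)=q_t(x-y)\,\E\exp\Big(\beta\int_0^t\xi^n(r,\gamma_r)\,dr-\tfrac12\beta^2R_n(0)t\Big),
\end{equation}
where $\E$ averages over a Brownian bridge $\gamma$ from $(0,y)$ to $(t,x)$.

\emph{Proof of \textup{(i)}.} Let $h=t/m$ and $V_i(z)=\int_{ih}^{(i+1)h}\xi^n(r,z)\,dr$. Replace the integral in \eqref{e.FK} with $\sum_{i=0}^{m-1}V_i(\gamma_{ih})$. Given $\gamma$, both quantities are centered Gaussians with variance $R_n(0)t$, and their difference has variance
\[
2\int_0^t\big[R_n(0)-R_n(\gamma_r-\gamma_{h\lfloor r/h\rfloor})\big]\,dr\longrightarrow0\qquad\text{as }m\to\infty.
\]
The exponentials thus converge in probability and are bounded in $L^2$. Hence the modified kernel converges to $Z^n_{t,0}(x,y)$ in $L^1$.

Up to a constant factor, the modified kernel is the composition of the $m$ kernels $q_h(x-y)e^{\beta V_i(y)}$. Each of them satisfies \eqref{e.TP}, because
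\[
\frac{q_h(x-y)\,q_h(x'-y')}{q_h(x-y')\,q_h(x'-y)}=e^{(x'-x)(y'-y)/h}\ge1.
\]
Inequality \eqref{e.TP} says that a $2\times2$ determinant is nonnegative. It is preserved under composition by the Cauchy--Binet formula
\[
\det\Big[\int_\R K(x_a,z)K'(z,y_b)\,dz\Big]=\int_{z_1<z_2}\det[K(x_a,z_c)]\det[K'(z_c,y_b)]\,dz_1dz_2,
\]
where $a,b,c\in\{1,2\}$. Let $m\to\infty$ and then $n\to\infty$.

\emph{Proof of \textup{(ii)}.} Let $\E$ now average over a standard Brownian motion $\gamma$. By \eqref{e.FK} and the Cameron--Martin formula,
\[
\EE[M_t(\theta)\,|\,\mathcal G_n]=e^{\theta^2t/2}\,\E\exp\Big(\beta\int_0^t\xi^n(r,\gamma_r+\theta r)\,dr-\tfrac12\beta^2R_n(0)t\Big).
\]
The Gaussian fields $\xi^n(r,x+\theta r)$ and $\xi^n(r,x)$ have the same covariance. So the right-hand side has the law of $e^{\theta^2t/2}\EE[M_t(0)\,|\,\mathcal G_n]$. Let $n\to\infty$. \qed

\end{document}
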